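\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\bbR{\mathbb{R}}

\begin{document}

\title{Coloring touching strings that meet at most once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esperet, Gon\c calves and Labourel proved that $k+5$ colors suffice for a contact system of segments, or of strings that extend to an arrangement of pseudo-lines, if no point lies on more than $k$ of its members. We give a short proof of this theorem, based on counting the ends of the strings and on one application of Euler's formula. The proof does not use the pseudo-lines, and gives $k+5$ colors for every contact system in which two strings meet at most once. The same count gives $k+8$ colors for arbitrary non-crossing strings that pairwise meet at most once, which settles a conjecture of the same authors.
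\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be a finite family of subsets of the plane. Its \emph{intersection graph} $G(\cS)$ has the members of $\cS$ as vertices, with an edge for each pair of members that meet. By a \emph{coloring} of $\cS$ we mean a proper coloring of $G(\cS)$.

A \emph{string} is the image of a continuous injective map from $[0,1]$ to $\bbR^2$. The images of $0$ and $1$ are its \emph{ends}, and its other points form its \emph{interior}. A set of strings is \emph{$k$-touching} if no two of them cross and every point lies on at most $k$ of them. It is \emph{1-intersecting} if no two of them have more than one common point, and it is a \emph{contact system} if their interiors are pairwise disjoint. A contact system is \emph{extendible} if its strings lie on distinct members of an arrangement of pseudo-lines. Two pseudo-lines of an arrangement meet at most once, so extendible systems are 1-intersecting. So are contact systems of straight-line segments, in which two segments are not allowed to overlap.

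\medskip

Hlin\v en\'y~\cite{Hli98} asked whether $k+c$ colors, with $c$ a constant, suffice for the 1-intersecting $k$-touching contact systems that are \emph{one-sided}, meaning that the strings ending at an interior point of another string all arrive from the same side. Without assuming one-sidedness, Esperet, Gon\c calves and Labourel~\cite{EGL16} obtained $\lceil 4k/3\rceil+6$ colors, and they proved that for $k\ge3$, \emph{every $k$-touching extendible contact system is $(k+5)$-colorable} \cite[Theorems 4.1 and 4.9]{EGL16}. Their proof takes an extremal counterexample, adds edges inside the faces of an associated plane graph, prolongs strings along a suitably perturbed arrangement, and then analyzes the optimal solutions of a linear program. Hlin\v en\'y's question was later answered by Cames van Batenburg, Esperet and M\"uller~\cite{CEM17}, who used discharging to color one-sided systems with $k+127$ colors, and with $k+1$ colors when $k\ge490$.

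In Section~\ref{sec:contact}, we prove the bound $k+5$ for all 1-intersecting contact systems by a direct count. The only outside fact used there is that a simple planar graph on $h\ge1$ vertices has fewer than $3h$ edges. The remaining two sections contain further applications of this count. In Section~\ref{sec:touching}, we color 1-intersecting $k$-touching sets of strings with $k+8$ colors. The bound in~\cite{EGL16} is $3k$, and a bound of the form $k+c$ is Conjecture~3.3 there. In Section~\ref{sec:regions}, we lower the bound $k+327$ of~\cite{CEM17} for touching Jordan regions to $k+4$.

\medskip

Several of our ingredients come from~\cite{EGL16}: bounding the average degree, counting ends, and applying Euler's formula to a graph that joins consecutive contact points along the strings. Graphs of this kind are classical in incidence geometry, for instance in the work of Melchior~\cite{Mel41} and Sz\'ekely~\cite{Sze97}. What we change is that \emph{points lying on only two strings are not taken as vertices}. This gives a stronger inequality, from which the theorem follows in one computation.

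\section{1-Intersecting contact systems of strings}\label{sec:contact}

\begin{theorem}\label{th:contact}
For $k\ge2$, every 1-intersecting $k$-touching contact system of strings is $(k+5)$-colorable. In particular, this holds for $k$-touching extendible contact systems and for $k$-touching contact systems of segments.
\end{theorem}

The hypotheses pass to subfamilies. It is therefore enough to find a string that meets at most $k+4$ others, since we can color the other strings by induction and this one last. The next lemma provides such a string.

\begin{lemma}\label{lem:contact}
Let $k\ge2$, and let $\cS$ be a 1-intersecting $k$-touching contact system of $n\ge1$ strings. Then $G(\cS)$ has average degree less than $k+5$.
\end{lemma}

\begin{proof}
Let $d(x)$ be the number of strings containing the point $x$. Let $X$ be the set of \emph{contact points}, those with $d(x)\ge2$, and let $Y$ be the set of \emph{heavy points}, those with $d(x)\ge3$. Both sets are finite. At least $d(x)-1$ strings end at each contact point $x$, and there are $2n$ ends in all, so
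\begin{equation}\label{eq:ends}
\sum_{x\in X}(d(x)-1)\le 2n.
\end{equation}

Let $H$ be the graph on $Y$ whose edges are the pieces of strings between consecutive heavy points. It is a plane graph because the strings have disjoint interiors, and it is simple because two strings share at most one point. A string containing $j\ge0$ heavy points supplies at least $j-1$ edges, so $H$ has at least $\sum_{x\in Y}d(x)-n$ edges. If $Y\neq\emptyset$, it has fewer than $3|Y|$ edges. Hence
\begin{equation}\label{eq:heavy}
\sum_{x\in Y}(d(x)-3)<n,
\end{equation}
which is also true if $Y=\emptyset$.

Let $m$ be the number of edges of $G(\cS)$, so that $2m=\sum_{x\in X}d(x)(d(x)-1)$. We write $d(d-1)=(d-1)(d-3)+3(d-1)$. The product $(d-1)(d-3)$ is negative for $d=2$, and is at most $(k-1)(d-3)$ for $3\le d\le k$. Thus
\begin{equation}\label{eq:count}
2m\le (k-1)\sum_{x\in Y}(d(x)-3)+3\sum_{x\in X}(d(x)-1).
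\end{equation}
By \eqref{eq:ends} and \eqref{eq:heavy}, we get $2m<(k-1)n+6n=(k+5)n$.
\end{proof}

This completes the proof of Theorem~\ref{th:contact}. The constant $5$ in the lemma cannot be replaced by $4$, even for segments: a 6-touching contact system of segments with minimum degree $10$ is described at the end of~\cite{EGL16}.

For comparison, the graph used in~\cite{EGL16} has all of $X$ as its vertex set. The inequality obtained there for general 1-intersecting contact systems can be rewritten as $\sum_{x\in Y}(d(x)-3)\le n+p_2-6$, where $p_2$ counts the points that lie on exactly two strings and are an end of both. The term $p_2$ is responsible for the factor $4/3$, and extendibility is used there to deal with it. It does not appear in~\eqref{eq:heavy}.

\section{1-Intersecting sets of touching strings}\label{sec:touching}

We now allow strings to touch at points that are interior to several of them.

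\begin{theorem}\label{th:touching}
For $k\ge2$, every 1-intersecting $k$-touching set of strings is $(k+8)$-colorable.
\end{theorem}

We keep the notation $d(x)$, $X$, $Y$ and $m$. The theorem rests on the following lemma. Its second inequality appears in the proof of \cite[Lemma 3.2]{EGL16}; we include a proof to keep this note self-contained.

\begin{lemma}\label{lem:touching}
Every 1-intersecting set of $n\ge1$ pairwise non-crossing strings satisfies
\[
\sum_{x\in Y}(d(x)-3)<n
\qquad\text{and}\qquad
\sum_{x\in X}(d(x)-1)<3n.
\]
\end{lemma}

\begin{proof}
The union of the strings is a finite plane graph, so after a homeomorphism of the plane we may take the strings to be polygonal (see~\cite[Chapter~2]{MT01}). Choose small, pairwise disjoint closed disks $D_x$ centered at the points $x\in X$. Each $D_x$ meets only the strings containing $x$. It meets such a string in one radius if the string ends at $x$, and in two radii otherwise. As the strings do not cross, no two of these pairs of radii alternate around $x$.

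To \emph{open} $x$, replace each pair of radii by the chord joining their outer ends, and shrink each single radius to its outer end. The strings are then pairwise disjoint within $D_x$, and they meet its boundary circle in the same points as before.

First open the points of $X\setminus Y$. The strings now meet only at heavy points, so the graph $H$ from the proof of Lemma~\ref{lem:contact} is again plane and simple. Counting its edges as we did there gives the first inequality.

Next open the points of $Y$ as well, which makes the strings pairwise disjoint. For each $x\in X$, the $d(x)$ strings meeting $D_x$ cut its boundary circle into arcs. Viewed as edges, these arcs form a connected multigraph on those $d(x)$ strings. Keep $d(x)-1$ arcs that form a spanning tree. After doing this for every $x$, contract each string to a point. The result is a planar graph with $n$ vertices and $\sum_{x\in X}(d(x)-1)$ edges. It is simple, since each tree is simple and no two strings meet the same two disks. It therefore has fewer than $3n$ edges.
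\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:touching}]
The derivation of~\eqref{eq:count} did not use that the interiors are disjoint. With Lemma~\ref{lem:touching}, it gives $2m<(k-1)n+9n=(k+8)n$. So every nonempty subfamily has a string meeting at most $k+7$ others, and we conclude by induction.
\end{proof}

Seven pairwise intersecting strings can form a 1-intersecting 3-touching set~\cite{EGL16}. The least constant $c$ such that $k+c$ colors always suffice thus lies between $4$ and $8$.

\section{Touching Jordan regions}\label{sec:regions}

A \emph{Jordan region} is a subset of the plane homeomorphic to a closed disk. Following~\cite{CEM17}, a family of Jordan regions is \emph{simple and $k$-touching} if the interiors are pairwise disjoint, two regions share at most one point, and every point lies in at most $k$ regions.

\begin{theorem}\label{th:regions}
For $k\ge2$, every simple $k$-touching family $\cF$ of Jordan regions is $(k+4)$-colorable.
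\end{theorem}

\begin{proof}
Let $n=|\cF|\ge1$, and define $d(x)$, $X$, $Y$ and $m$ as for strings. The regions meet only on their boundaries, and these do not cross. Deleting from each boundary an open arc that avoids $X$ gives a set of strings to which Lemma~\ref{lem:touching} applies. Hence $\sum_{x\in Y}(d(x)-3)<n$.

As in~\cite{CEM17}, consider the bipartite graph joining each region to the contact points on its boundary. It is planar, since its edges can be drawn inside the regions, and it has no 4-cycle, since $\cF$ is simple. Its girth is thus at least $6$, and Euler's formula gives $\sum_{x\in X}d(x)<\frac32(n+|X|)$, that is, $\sum_{x\in X}(2d(x)-3)<3n$. From $d(d-1)=(d-2)(d-3)+2(2d-3)$ we obtain
\[
2m\le(k-2)\sum_{x\in Y}(d(x)-3)+2\sum_{x\in X}(2d(x)-3)<(k+4)n.
\]
So some region meets at most $k+3$ others, and we conclude by induction.
\end{proof}

It is observed in~\cite{CEM17} that thickening the strings of a one-sided 1-intersecting $k$-touching contact system gives such a family, with the same intersection graph. Hence $c=4$ works in Hlin\v en\'y's question for every $k$. For $k\ge490$, the bound $k+1$ of~\cite{CEM17} remains stronger, both for one-sided systems and for regions.

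\end{document}
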